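\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\para}{\par\medskip\refstepcounter{theorem}\noindent{\bf(\thetheorem)} }

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\alg}{_{\mathrm{alg}}}
\newcommand{\red}{_{\mathrm{red}}}
\newcommand{\SL}{\mathit{SL}}

\title{Finite generation of the class group of an invariant subring
under an arbitrary group scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Hashimoto's finite generation theorem for class groups of
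invariant subrings from smooth algebraic groups to all group schemes,
and we show that the extension is sharp.

Let $k$ be a field of characteristic exponent $p$. Let an arbitrary
$k$-group scheme $G$ act on a quasi-compact quasi-separated locally Krull
scheme $X$, dominated by a $k$-scheme of finite type, with $\Cl(X)$
finitely generated. Let $\varphi:X\to Y$ be invariant, with
$\OO_Y=(\varphi_*\OO_X)^G$. Then $\Cl(Y)$ is finitely generated if $X$ or
$G$ is geometrically reduced, or if $k$ is finitely generated over a
perfect field. In general $p^e\Cl(Y)$ is finitely generated, where $e$ is
the smaller of the nilpotence heights of $G$ and $X$ over $\bar k$.
For $G$ of finite type the same holds for the equivariant class group.

Over an imperfect separably closed or local field, the height of $G$ is
the exact exponent for every $G$ of finite type. For the corresponding
theorem on equivariant Picard groups we find the exact exponent for every
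such $G$ over every field.
\end{abstract}

\section{Introduction}

Our aim is to find out how far the conditions on the group can be removed
from the finite generation theorem for class groups of invariant subrings.

Throughout, $k$ is a field of characteristic exponent $p$, so $p=1$ in
characteristic zero. We call a $k$-scheme \emph{finitely dominated} if it
receives a dominant $k$-morphism from a $k$-scheme of finite type. For a
$k$-group scheme $G$, a \emph{$G$-quotient} is an invariant morphism
$\varphi:X\to Y$ with $\OO_Y=(\varphi_*\OO_X)^G$. The basic example is
$\Spec B\to\Spec B^G$.

Let $X$ be a finitely dominated, quasi-compact quasi-separated, locally
Krull $G$-scheme, for instance a normal variety. Hashimoto
\cite[Theorem~6.5]{Has} proved that if $G$ is \emph{smooth and of finite
type}, then finite generation passes from $\Cl(X)$ to the equivariant class
group $\Cl(G,X)$ and to $\Cl(Y)$.

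One would like to have this with no condition on $G$, since non-smooth
groups appear as soon as one takes the kernel of a derivation in positive
characteristic. That statement turns out to be false, and its failure is
measured by the following number. The \emph{height} $e(T)$ of a $k$-scheme
$T$ is the least $e\geq0$ such that $f^{p^e}=0$ for every nilpotent local
section $f$ of $\OO_{T_{\bar k}}$, or $\infty$ if there is no such $e$.
Thus $e(T)=0$ means that $T$ is geometrically reduced. For $X$ as above,
$e(X)$ is finite.

\begin{trivlist}\item[\bf Theorem~\ref{class.thm}]
Let $G$ be any $k$-group scheme, $X$ a finitely dominated, quasi-compact
quasi-separated, locally Krull $G$-scheme, and $\varphi:X\to Y$ a
$G$-quotient. Put $e=0$ if $k$ is finitely generated over a perfect field,
and $e=\min(e(G),e(X))$ otherwise. If $\Cl(X)$ is finitely generated, then
so is $p^e\Cl(Y)$, and so is $p^e\Cl(G,X)$ when $G$ is of finite type.
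\end{trivlist}

Hashimoto's theorem is the case where $G$ is of finite type and $e(G)=0$.
No condition on $G$ is needed for $\Cl(Y)$ if $X$ is geometrically reduced,
or if $k$ is a perfect field or a function field over one. The assertion on
$\Cl(G,X)$ rests on the next result, which extends \cite[Theorem~4.6]{Has}.

\begin{trivlist}\item[\bf Theorem~\ref{pic.thm}]
Let $G$ be of finite type, and $X$ a finitely dominated, quasi-compact
quasi-separated, reduced $G$-scheme. Put
$H^1=\Ker(\Pic(G,X)\to\Pic(X))$ and $e=\min(e(G),e(X))$. Then $p^eH^1$ is
finitely generated. If $X$ is locally Krull and $k$ is finitely generated
over a perfect field, then $H^1$ is finitely generated.
\end{trivlist}

The exponent is optimal for each individual group. Recall that $k$ is
\emph{large} if every smooth $k$-curve with a rational point has infinitely
many \cite{Pop}. Separably closed fields and Laurent series fields are large.

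\begin{trivlist}\item[\bf Theorem~\ref{sharp.thm}]
Let $k$ be imperfect, $G$ non-smooth of finite type, and $e=e(G)$.
\begin{enumerate}
\item[\bf 1] There is an integral affine $G$-scheme $X$ of finite type for
which $p^{e-1}\Ker(\Pic(G,X)\to\Pic(X))$ is not finitely generated.
\item[\bf 2] If $k$ is large, then $G$ acts on a polynomial ring $B$ in
finitely many variables over a finite extension of $k$ so that
$p^{e-1}\Cl(B^G)$ is not finitely generated.
\end{enumerate}
\end{trivlist}

So the Picard group theorem of \cite{Has} holds for a pair $(k,G)$, with
$G$ of finite type, if and only if $k$ is perfect or $G$ is smooth. Over a
large field the same criterion governs the class group theorem. For
imperfect fields that are neither large nor finitely generated over a
perfect field, we do not determine the best exponent for class groups.
If $[k:k^p]<\infty$, however, we show that the class group theorem holds
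either for all groups or only for the smooth ones
(Proposition~\ref{dichotomy.thm}).

Connected algebraic groups were treated by Magid \cite{Mag} and Waterhouse
\cite{Wat}; see also Brion \cite{Bri} for their equivariant Picard groups.
The closest work without a group is that of Guralnick, Jaffe, Raskind and
Wiegand. For a dominant morphism to a normal variety, they show that the
kernel on Picard groups is finitely generated up to a bounded $p$-group.
They remove the $p$-group when $k$ is algebraically closed, assuming
resolution of singularities \cite[Theorem~3.1]{GJRW}. Bonnet
\cite[Corollary~1.6]{Bon} proves finiteness of the kernel for purely
inseparable covers of exponent one over an algebraically closed field.
From these two papers one can extract the assertion on $\Cl(Y)$ for
algebraically closed $k$, and for general $k$ with an unspecified power of
$p$. What we add is the control of the $p$-part over imperfect fields, the
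equivariant groups for non-smooth $G$, and the converse theorems. As a
by-product, Corollary~\ref{flat.thm} removes perfectness and resolution
from \cite[Theorem~3.6]{GJRW}. Forms of the affine line with infinite Picard
group, from which our counterexamples start, are well known; see
\cite{KMT} and \cite{Ros}.

The proofs go through function fields. Modulo finitely generated groups,
the class group depends only on the function field, and we bound the kernel
of the map attached to an extension $K\subset L$. When this extension comes
from a $G$-quotient, the field of invariant rational functions splits it in
two. The lower part contributes nothing, and the upper part has height at
most $e(G)$.

Section~2 fixes the notation and lists what we use from \cite{Has}.
Section~3 treats extensions of function fields. Sections~4 and~5 prove
Theorems~\ref{pic.thm} and~\ref{class.thm}. Section~6 contains the
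counterexamples.

\section{Preliminaries}

\para We write $k[T]=\Gamma(T,\OO_T)$, $Q(R)$ for the field of fractions of
a domain $R$, and $M[n]$ for the $n$-torsion of an abelian group $M$.
The class group of a quasi-compact locally Krull scheme is identified with
its group of Weil divisor classes. For a $G$-scheme $X$, the maps
$a,p_2:G\times X\to X$ are the action and the projection. We put
$H^1\alg(G,\OO_X^\times)=Z^1/B^1$, where
\[
Z^1=\{c\in k[G\times X]^\times\mid c(g_1g_0,x)=c(g_1,g_0x)c(g_0,x)\}
\]
and $B^1=\{a^*f/p_2^*f\mid f\in k[X]^\times\}$.
The numbering of \cite{Has} and \cite{GJRW} is that of the arXiv versions.

\para\label{facts.par} We use the following results of \cite{Has}.
\begin{enumerate}
\item[\bf 1] If $T$ is reduced and finitely dominated, and $\Lambda$ is the
integral closure of $k$ in $k[T]$, then $k[T]^\times/\Lambda^\times$ is
finitely generated (Lemma~4.4).
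\item[\bf 2] $H^1\alg(G,\OO_X^\times)$ is the kernel of
$\Pic(G,X)\to\Pic(X)$. For $X$ locally Krull it is also the kernel of
$\Cl(G,X)\to\Cl(X)$ (Proposition~3.14 and (5.23)).
\item[\bf 3] This group is finitely generated if $G$ is smooth of finite
type and $X$ is reduced, finitely dominated, quasi-compact and
quasi-separated (Theorem~4.6).
\item[\bf 4] If $X\to Y$ is a principal $G$-bundle, then
$\Pic(Y)\cong\Pic(G,X)$ (Lemma~3.13).
\item[\bf 5] Let $X$ be quasi-compact, quasi-separated and locally Krull,
and $X\to Y$ a $G$-quotient, with $G$ arbitrary. Then $k[X]$ is a finite
product of Krull domains. The scheme $Y$ is locally Krull with finitely many
components, and each component of $X$ dominates one of them. There is a
quasi-compact open $Y_0\subset Y$ with $\Cl(Y)\cong\Cl(Y_0)$
(Lemmas~6.1, 6.3 and Corollary~5.31).
\end{enumerate}

\para\label{height.par} For a $k$-algebra $R$ put $e(R)=e(\Spec R)$.
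The height does not increase on passing to a subalgebra or a localization,
or from a quasi-compact quasi-separated scheme $T$ to $k[T]$.

Let $q=p^e$, and let $kR^q$ be the $k$-span of the $q$th powers in $R$.
Then $\bar k\otimes kR^q$ is the set of $q$th powers in $\bar k\otimes R$.
Hence \emph{$e(R)\leq e$ if and only if $kR^q$ is geometrically reduced.}

For a field extension $L/K$, let $e(L/K)$ be the height of the $K$-algebra
$L$. It is finite if $L/K$ is finitely generated, and it is at most $e$
exactly when $KL^q$ is separable over $K$. A reduced finitely dominated
scheme has finitely many components, with finitely generated function
fields $L_j$, and its height is $\max_j e(L_j/k)$.

Let $p>1$. In a geometrically reduced $k$-algebra, $k$-linearly independent
elements have $k$-linearly independent $p$th powers. We also recall
MacLane's criterion: a field extension $E/F$ is separable if and only if
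$E^p$ and $F$ are linearly disjoint over $F^p$.

\para Let $\A$ be the quotient of the category of abelian groups by the
Serre subcategory of finitely generated groups. An integer $n$ kills $M$ in
$\A$ if and only if $nM$ is finitely generated.

A \emph{function field} is a finitely generated extension $K$ of $k$.
A \emph{model} of $K$ is a regular finitely generated $k$-subalgebra $A$
with $Q(A)=K$. Any two models have a common localization $A[1/s]$, and
$\Pic A\to\Pic A[1/s]$ is surjective with finitely generated kernel. So
$C(K):=\Pic A$ is a well defined object of $\A$.

An extension $K\subset L$ of function fields has models $A\subset B$, and
pull-back gives a morphism $C(K)\to C(L)$. We denote its kernel by $N(L/K)$.
For $K\subset M\subset L$ there is an exact sequence
\begin{equation}\label{tower.eq}
0\to N(M/K)\to N(L/K)\to N(L/M).
\end{equation}

\begin{lemma}\label{model.thm}
Let $T$ be an integral finitely dominated $k$-scheme with function field
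$K$. Then some open subscheme of $T$ is the spectrum of a model of $K$.
If $T$ is quasi-compact and locally Krull, then $\Cl(T)\cong C(K)$ in $\A$.
\end{lemma}

\begin{proof}
The first assertion is well known, and we recall the argument. There are a
nonempty open $\Spec R\subset T$ and a finitely generated $k$-domain
$R'\supset R$. Take a finitely generated $R_0\subset R$ with $Q(R_0)=K$.
By generic freeness, $R'[1/s]$ is free over $R_0[1/s]$ for some nonzero
$s\in R_0$. Then $R[1/s]\subset R'[1/s]\cap K=R_0[1/s]$, so $R[1/s]$ is
finitely generated. A further localization is regular.

If $T$ is quasi-compact and locally Krull, only finitely many prime
divisors miss this open set. This gives the second assertion.
\end{proof}

\section{The class group of a function field}

Over an algebraically closed field, the next lemma is a case of
\cite[Theorem~1.3]{Bon}. We follow Bonnet's method, which needs only
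separability.

\begin{lemma}\label{log.thm}
Let $p>1$, and let $B$ be a model of a function field $L$ separable over
$k$. Let $D$ be a $k$-derivation of $L$ with $D^p=0$. Then the additive
group $W=B\cap\{Df/f\mid f\in L^\times\}$ is finite.
\end{lemma}

\begin{proof}
Embed $\Spec B$ as an open subscheme in a normal projective variety. Let
$w$ be the valuation of one of the finitely many prime divisors on the
boundary, with uniformizer $\pi$. As $\OO_w$ is essentially of finite type
over $k$, some $\pi^{c-1}D$ with $c\geq1$ maps $\OO_w$ into itself. Writing
$f=\pi^nf_0$ with $f_0$ a unit, we get $w(Df/f)\geq-c$. So the elements of
$W$ have bounded poles, and they span a finite dimensional $k$-space.

It remains to show that $\mathbb F_p$-independent elements of $W$ are
$k$-independent. For $h=Df/f$, the operator $D+h=f^{-1}\circ D\circ f$ has
$p$th power zero. Jacobson's formula $(D+h)^p=D^p+h^p+D^{p-1}(h)$ gives
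$h^p=-D^{p-1}(h)$.

Suppose that $h_1,\ldots,h_n\in W$ are $\mathbb F_p$-independent and
$k$-dependent, with $n$ minimal. Write $\sum c_ih_i=0$ with $c_1=1$.
Applying $-D^{p-1}$ gives $\sum c_ih_i^p=0$, and taking $p$th powers gives
$\sum c_i^ph_i^p=0$. Thus $\sum_{i\geq2}(c_i^p-c_i)h_i^p=0$. By minimality
and (\ref{height.par}), $h_2^p,\ldots,h_n^p$ are $k$-independent. So all
$c_i$ lie in $\mathbb F_p$, a contradiction.
\end{proof}

\begin{proposition}\label{torsion.thm}
Let $k$ be finitely generated over a perfect field $k_0$, and $A$ a model of
a function field $K$ over $k$. Then $(\Pic A)[n]$ is finite for all
$n\geq1$.
\end{proposition}

\begin{proof}
For abelian groups $M'\subset M$ there is an exact sequence
\begin{equation}\label{snake.eq}
M[n]\to(M/M')[n]\to M'/nM'.
\end{equation}
Let $T$ be a normal projective variety over an algebraically closed field.
The Weil divisor classes algebraically equivalent to zero form the group of
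points of an abelian variety \cite[IV, \S4]{Lan1}, and the quotient of
$\Cl(T)$ by them is finitely generated \cite[Ch.~6, Theorem~6.1]{Lan2}.
So $\Cl(T)[n]$ and $\Cl(T)/n\Cl(T)$ are finite. By (\ref{snake.eq}) the same
holds for normal affine varieties over such a field.

The field $k_1=k\bar k_0$ is separable algebraic over $k$, so
$\Pic A\to\Pic(k_1\otimes_kA)$ has finite kernel \cite[Theorem~1.12]{GJRW}.
The ring $k_1\otimes_kA$ is a finite product of models over $k_1$. Hence we
may assume that $k_0$ is algebraically closed. Replacing $k$ by its
algebraic closure in $K$, which lies in $A$, we may assume that $A$ is
geometrically irreducible over $k$.

Choose normal finitely generated $k_0$-algebras $R\subset S\subset A$ with
$Q(R)=k$ and $k\otimes_RS=A$. After inverting an element of $R$, we may
assume that $R$ is regular, that all fibers of $\Spec S\to\Spec R$ are
irreducible \cite[(9.7.7)]{EGA}, and that $S$ is finite over a polynomial
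subring $R[x_1,\ldots,x_m]$, of degree $d$ say.

Let $V\subset\Cl(S)$ be generated by the height one primes $P$ with
$P\cap R\neq0$, so that $\Pic A=\Cl(S)/V$. Let $V_0\subset V$ be the image
of $\Pic R$. By going-down, such a $P$ lies over
$\mathfrak pR[x_1,\ldots,x_m]$ for a height one prime $\mathfrak p$ of $R$.
It is the only height one prime over $\mathfrak p$, as the fiber is
irreducible. So the divisor of $\mathfrak pS$ is $\mu P$, where the
ramification index $\mu$ is at most $d$. Thus $d!\,V\subset V_0$.

All the groups $V_0/nV_0$ are finite, so $\Cl(S)/V_0$ has finite $n$-torsion
for all $n$ by (\ref{snake.eq}). In particular $V/V_0$ is finite. A second
application of (\ref{snake.eq}) finishes the proof.
\end{proof}

\begin{theorem}\label{descent.thm}
Let $K\subset L$ be function fields over $k$.
\begin{enumerate}
\item[\bf 1] If $K$ is algebraically closed in $L$, then $N(L/K)=0$.
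\item[\bf 2] $N(L/K)$ is killed by $p^e$, where $e=\min(e(L/K),e(L/k))$.
\item[\bf 3] If $k$ is finitely generated over a perfect field, then
$N(L/K)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take models $A\subset B$ with $B$ faithfully flat over $A$. Let $\Phi$ be
the group of $f\in L^\times$ such that $fB=IB$ for some invertible
fractional ideal $I$ of $A$. By faithful flatness $f$ determines $I$, and
$f\mapsto[I]$ is a surjection
\[
\Phi/K^\times\to\Ker(\Pic A\to\Pic B).
\]

Step~1. Let $K$ be algebraically closed in $L$. We have
$\Phi\subset(K\otimes_AB)^\times$. So $\Phi/K^\times$ is finitely generated
by (\ref{facts.par}), {\bf 1}, applied over $K$. This proves {\bf 1}.

Step~2. Let $L/K$ be finite separable. We may take $B$ finite \'etale over
$A$. Then the kernel on Picard groups is finite \cite[Theorem~1.7]{GJRW},
so $N(L/K)=0$.

Step~3. Let $L/K$ be purely inseparable of degree $p>1$, and $L/k$
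separable. We use Samuel's logarithmic derivatives \cite{Sam}. Write
$L=K(z)$, and choose $A\ni z^p$ so that $B=A[z]$ is regular. The derivation
$D=d/dz$ of $L$ has kernel $K$, satisfies $D^p=0$, and preserves each $IB$.
So $f\mapsto Df/f$ embeds $\Phi/K^\times$ in the finite group $W$ of
Lemma~\ref{log.thm}. Hence $N(L/K)=0$.

Step~4. Let $e=0$. Let $K'$ be the algebraic closure of $K$ in $L$, and
$K_s$ the separable closure of $K$ in $K'$. Both are finite over $K$. By
Steps~1 and~2, $N(L/K')=N(K_s/K)=0$. If $L/K$ is separable, then $K'=K_s$.
If $L/k$ is separable, then $K'/K_s$ is a tower of extensions as in Step~3.
In both cases $N(L/K)=0$ by (\ref{tower.eq}).

Step~5. Let $e>0$ and $q=p^e$. If $R\subset R'$ are rings with
$(R')^q\subset R$, the $q$th power map $R'\to R$ induces
$F:\Pic R'\to\Pic R$. Its composite with the pull-back, in either order, is
multiplication by $q$. This applies when $R$ is a model and $R'$ is its
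integral closure in a finite extension whose $q$th powers lie in $Q(R)$.
After shrinking $R$, the ring $R'$ is also a model.

If $e=e(L/K)$, put $M=KL^q$. Then $q$ kills $N(L/M)$, and $N(M/K)=0$ by
Step~4. So $q$ kills $N(L/K)$.

If $e=e(L/k)$, take models $A_1\subset B_1$ of $kK^q\subset kL^q$ whose
integral closures $A\subset B$ in $K$ and $L$ are models. Then $F$ maps
$\Ker(\Pic A\to\Pic B)$ into $\Ker(\Pic A_1\to\Pic B_1)$. The latter is
finitely generated by Step~4, because $kL^q$ is separable over $k$. So again
$q$ kills $N(L/K)$. This proves {\bf 2}.

Step~6. Put $N=\Ker(\Pic A\to\Pic B)$. By {\bf 2}, $p^eN$ is finitely
generated. Under the assumption of {\bf 3}, $N[p^e]$ is finite by
Proposition~\ref{torsion.thm}. So $N$ is finitely generated.
\end{proof}

With Lemma~\ref{model.thm}, this already gives a result in which no group
occurs.

\begin{corollary}
Let $R'\subset R$ be Krull $k$-subalgebras of a finitely generated
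$k$-domain, with $\Cl(R)$ finitely generated. Then $p^{e(R)}\Cl(R')$ is
finitely generated. In particular, over any field, every Krull
$k$-subalgebra of $k[x_1,\ldots,x_n]$ has finitely generated class group.
\qed
\end{corollary}

\begin{corollary}\label{flat.thm}
Let $X\to Y$ be a faithfully flat morphism of $k$-schemes of finite type,
with $X$ geometrically integral. Then $\Ker(\Pic Y\to\Pic X)$ is finitely
generated.
\end{corollary}

\begin{proof}
By descent, the kernel is a quotient of the group $Z(X/Y)$ of cocycles in
$k[X\times_YX]^\times$. Choose open subschemes $U=\Spec B\subset X$ and
$V=\Spec A\subset Y$ given by models, with $U$ faithfully flat over $V$.
Both projections $X\times_YX\to X$ are flat, so $U\times_VU$ is
schematically dense in $X\times_YX$. Hence $Z(X/Y)\subset Z(U/V)$.
The latter is an extension of $\Ker(\Pic A\to\Pic B)$ by
$B^\times/A^\times$. These are finitely generated by
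Theorem~\ref{descent.thm} and (\ref{facts.par}), {\bf 1}.
\end{proof}

\section{The equivariant Picard group}

\para\label{setting.par} Let $G$ be any $k$-group scheme, $X$ a finitely
dominated, quasi-compact quasi-separated, locally Krull $G$-scheme, and
$\varphi:X\to Y$ a $G$-quotient. Let $L$ be the function field of a
component of $X$, and $K$ that of the component of $Y$ which it dominates.

\begin{lemma}\label{split.thm}
There is a field $F$ with $K\subset F\subset L$ such that $K$ is
algebraically closed in $F$ and $e(L/F)\leq e(G)$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is integral. Let $\xi_j$ be the generic points of
$X$, with residue fields $L_j$, and put $\mathbf L=\prod_jL_j$. Let $\Sigma$
be the set of $\zeta\in G\times X$ such that $a(\zeta)$ and $p_2(\zeta)$ are
both generic points. For $\zeta\in\Sigma$, the maps $a$ and $p_2$ induce
$u_\zeta,v_\zeta:\mathbf L\to\OO_\zeta$, each factoring through some $L_j$.
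Define
\[
F=\{x\in\mathbf L\mid u_\zeta(x)=v_\zeta(x)\text{ for all }\zeta\in\Sigma\}.
\]

Step~1. We claim that for nonempty open $V\subset Y$,
\begin{equation}\label{invariant.eq}
F\cap\Gamma(\varphi^{-1}V,\OO_X)=\Gamma(V,\OO_Y).
\end{equation}
It suffices to see that a nonzero local section $s$ of $\OO_{G\times X}$ is
nonzero at some point of $\Sigma$. In an affine chart, let $\zeta$ be a
minimal prime over the annihilator of $s$. Then $s\neq0$ in $\OO_\zeta$, and
every nonunit of $\OO_\zeta$ is a zerodivisor. As $a$ and $p_2$ are flat and
the local rings of $X$ are domains, $\zeta\in\Sigma$.

By (\ref{invariant.eq}), the only idempotents of $F$ are $0$ and $1$. Also
$F$ is stable under inverting the nonzero components of an element. So $F$
is a field containing $K$, and it embeds in each $L_j$.

Let $x\in F$ be algebraic over $K$, and $V=\Spec A\subset Y$ a nonempty
open. Then $bx$ is integral over $A$ for some nonzero $b\in A$. As $X$ is
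normal, $bx$ is regular on $\varphi^{-1}V$. So $bx\in A$ by
(\ref{invariant.eq}), and $x\in K$.

Step~2. We may assume that $p>1$ and $e(G)<\infty$. Put $q=p^{e(G)}$ and
$E_j=FL_j^q$. We must show that each $E_j$ is separable over $F$. If not,
there are $F^p$-independent $f_1,\ldots,f_m\in F$ such that
\begin{equation}\label{relation.eq}
f_1y_1^p+\cdots+f_my_m^p=0
\end{equation}
has a nonzero solution in some $E_j^m$. Take $m$ minimal. Then a nonzero
solution has no zero entry, so the $E_j$-space $S_j\subset E_j^m$ of
solutions has dimension at most one. Define $y\in\mathbf L^m$ as follows.
Its $j$th component is the solution with $y_1=1$ if $S_j\neq0$, and is $0$
otherwise.

Let $\zeta\in\Sigma$ with $p_2(\zeta)=\xi_j$. Then $\OO_\zeta$ is a
localization of $H\otimes_kL_j$ for an affine open $\Spec H\subset G$. The
algebra $H'=kH^q$ is geometrically reduced. Each $u_\zeta(y_i)$ is a linear
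combination of $q$th powers with coefficients in $u_\zeta(F)=v_\zeta(F)$.
So there is $d\in H\otimes L_j$, invertible in $\OO_\zeta$, such that
$d^qu_\zeta(y_i)$ is the image of some $z_i\in H'\otimes E_j$ for every $i$.
The element $\sum f_iz_i^p$ vanishes in $\OO_\zeta$. After replacing $d$ by
a multiple, we may assume that it vanishes in $H\otimes L_j$.

Write $z_i=\sum_\lambda h_\lambda\otimes z_{i\lambda}$ with
$h_\lambda\in H'$ linearly independent over $k$ and $z_{i\lambda}\in E_j$.
The $h_\lambda^p$ are linearly independent, so $(z_{i\lambda})_i\in S_j$ for
every $\lambda$. Hence the vector $u_\zeta(y)$ is an $\OO_\zeta$-multiple of
$v_\zeta(y)$.

The automorphism $(g,x)\mapsto(g^{-1},gx)$ interchanges $a$ and $p_2$, so
$v_\zeta(y)$ is also a multiple of $u_\zeta(y)$. Each of the two vectors is
zero or has first entry $1$. So they are equal. Thus $y$ is a nonzero
solution of (\ref{relation.eq}) in $F^m$, a contradiction.
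\end{proof}

\begin{proposition}\label{quotient.thm}
In the setting of {\rm(\ref{setting.par})}, $N(L/K)$ is killed by $p^e$ for
$e=\min(e(G),e(X))$. It is zero if $k$ is finitely generated over a perfect
field.
\end{proposition}

\begin{proof}
Take $F$ as in Lemma~\ref{split.thm}. By Theorem~\ref{descent.thm}, {\bf 1}
and (\ref{tower.eq}), $N(L/K)$ embeds in $N(L/F)$. We have $e(L/F)\leq e(G)$
and $e(L/k)\leq e(X)$. Now apply Theorem~\ref{descent.thm}, {\bf 2} and
{\bf 3} to $L/F$.
\end{proof}

\begin{theorem}\label{pic.thm}
Let $G$ be of finite type, and $X$ a finitely dominated, quasi-compact
quasi-separated, reduced $G$-scheme. Put
$H^1=\Ker(\Pic(G,X)\to\Pic(X))$ and $e=\min(e(G),e(X))$. Then $p^eH^1$ is
finitely generated. If $X$ is locally Krull and $k$ is finitely generated
over a perfect field, then $H^1$ is finitely generated.
\end{theorem}

\begin{proof}
Step~1. Reduction to the affine case. The Hopf algebra $H=k[G]$ is finitely
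generated \cite[III, \S3, 8.2]{DG}. Put $B=k[X]$. Since
$k[G^n\times X]=H^{\otimes n}\otimes B$, the group
$H^1=H^1\alg(G,\OO_X^\times)$ is unchanged when $G$ and $X$ are replaced by
$\Spec H$ and $\Spec B$. The heights do not increase, and the hypotheses are
preserved, by (\ref{facts.par}), {\bf 5} in the locally Krull case. So we
assume that $G$ and $X$ are affine.

Step~2. The case that $X$ is locally Krull. Embed $G$ in $\SL_n$, and let it
act on $X'=\SL_n\times X$ by $g(s,x)=(sg^{-1},gx)$. As $\SL_n$ is covered by
open subsets of affine space, $X'$ is locally Krull and $e(X')=e(X)$. It is
affine and finitely dominated.

A unit on $\SL_n$ over a field is constant, and $B$ is reduced, so
$k[X']^\times=B^\times$. Therefore $H^1$ embeds in
$H^1\alg(G,\OO_{X'}^\times)$.

The affine morphism $X'\to\SL_n$ descends along $\SL_n\to\SL_n/G$. This
gives a quasi-compact scheme $Y'$ and a principal $G$-bundle $X'\to Y'$,
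which is a $G$-quotient. By (\ref{facts.par}), $Y'$ is locally Krull and
\[
H^1\alg(G,\OO_{X'}^\times)=\Ker(\Pic Y'\to\Pic X').
\]
Let $K_i$ be the function fields of the components of $Y'$, and let $L_i$ be
that of a component of $X'$ over the $i$th one. Since
$\Pic Y'\subset\Cl(Y')$, Lemma~\ref{model.thm} shows that this kernel is a
subobject of $\bigoplus_iN(L_i/K_i)$ in $\A$. Both assertions now follow
from Proposition~\ref{quotient.thm}.

Step~3. Reduction of the general case to $e=0$. Let $q=p^e$. Then $kH^q$ is
a finitely generated Hopf subalgebra of $H$, and it coacts on $kB^q$. The
map $c\mapsto c^q$ sends cocycles and coboundaries for $(H,B)$ to those for
$(kH^q,kB^q)$. So multiplication by $q$ on $H^1$ factors through the group
$H^1\alg$ of the latter pair. One member of that pair is geometrically
reduced. Thus we may assume that $e=0$. If $G$ is smooth we are done by
(\ref{facts.par}), {\bf 3}. So we assume that $X$ is geometrically reduced.

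Step~4. Reduction to connected $G$. Suppose that the class of a cocycle $c$
dies on the identity component $G^\circ$. Dividing by a coboundary, we may
assume that $c=1$ on $G^\circ\times X$. The cocycle identity then gives
$c(ng,x)=c(g,x)=c(g,nx)$ for $n\in G^\circ$. So $c$ is a cocycle for the
\'etale group $G/G^\circ$ acting on $\Spec B^{G^\circ}$. By
(\ref{facts.par}), {\bf 3}, the classes of such cocycles form a finitely
generated group. Hence we may assume that $G$ is connected.

Step~5. We show that $Z^1$ itself is finitely generated. It can only grow
when $k$ is extended, so we may assume that $k=\bar k$. By
Lemma~\ref{model.thm}, $X$ has a dense open subscheme $U_0$ which is smooth
of finite type. The $G$-stable open set
\[
U=a(G\times U_0)=\bigcup_{g\in G(k)}gU_0
\]
is quasi-compact, so it is smooth of finite type too. Restriction embeds
$Z^1$ in the group of cocycles for $U$.

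By Steps~1 and~2, $H^1\alg(G,\OO_U^\times)$ is finitely generated. Locally
constant functions on $U$ are invariant, because $G$ is connected. So the
group of coboundaries for $U$ is finitely generated by (\ref{facts.par}),
{\bf 1}. Hence so is the group of cocycles.
\end{proof}

\section{The class group of an invariant subring}

\begin{theorem}\label{class.thm}
Let $G$ be any $k$-group scheme, $X$ a finitely dominated, quasi-compact
quasi-separated, locally Krull $G$-scheme, and $\varphi:X\to Y$ a
$G$-quotient. Put $e=0$ if $k$ is finitely generated over a perfect field,
and $e=\min(e(G),e(X))$ otherwise. If $\Cl(X)$ is finitely generated, then
so is $p^e\Cl(Y)$, and so is $p^e\Cl(G,X)$ when $G$ is of finite type.
\end{theorem}

\begin{proof}
For the first assertion we may assume that $Y$ is integral. Take
$K\subset L$ as in (\ref{setting.par}). By (\ref{facts.par}), {\bf 5} and
Lemma~\ref{model.thm}, we have $\Cl(Y)\cong C(K)$ in $\A$, and $C(L)=0$.
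So $\Cl(Y)\cong N(L/K)$, and Proposition~\ref{quotient.thm} applies.

The second assertion follows from Theorem~\ref{pic.thm} and
(\ref{facts.par}), {\bf 2}.
\end{proof}

The assertion on $\Cl(G,X)$ does need a finiteness condition on $G$.
For $X=\Spec k$ it is the character group, which has infinite rank for an
infinite product of copies of $\mathbb G_m$.

\begin{corollary}
Let $X$ be a normal $k$-scheme of finite type with $\Cl(X)$ finitely
generated. Assume that $X$ is geometrically reduced, or that $k$ is finitely
generated over a perfect field. Then $\Cl(Y)$ is finitely generated for
every $k$-group scheme $G$ acting on $X$ and every $G$-quotient $X\to Y$.
If $G$ is of finite type, so is $\Cl(G,X)$.
\qed
\end{corollary}

\section{Optimality of the hypotheses}

\para\label{extend.par} Let $G$ be of finite type and $k'$ an extension of
$k$. An action of $G_{k'}$ on a $k'$-scheme is also an action of $G$, with
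the same invariants and the same group $H^1\alg$. Moreover
$e(G_{k'})=e(G)$. For a sufficiently big finite purely inseparable $k'$, the
scheme $(G_{k'})\red$ is a smooth subgroup. Finite extensions of imperfect
fields are imperfect, and finite extensions of large fields are large
\cite[Proposition~1.2]{Pop}.

\medskip
The next lemma transfers a purely inseparable cover to an action of a
prescribed non-smooth group.

\begin{lemma}\label{transfer.thm}
Let $G$ be of finite type with $G\red$ a smooth subgroup. Let $q=p^n$ with
$1\leq n\leq e(G)$. Let $A$ be a finitely generated $k$-domain, and
$u\in A$ an element which is not a $p$th power in $K=Q(A)$. Put
$A'=A[\theta]/(\theta^q-u)$. Then $G$ acts on a polynomial ring
$B=A'[x_1,\ldots,x_m]$ with the following properties.
\begin{enumerate}
\item[\bf 1] $A\subset B^G$, the ideal $I=(x_1,\ldots,x_m)$ is $G$-stable,
and $G$ acts trivially on $B/I$.
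\item[\bf 2] $K$ is algebraically closed in $Q(B^G)$.
\item[\bf 3] If $A'$ is normal, then $B^G$ is a Krull domain and $C(K)$ is a
subobject of $\Cl(B^G)$ in $\A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $e=e(G)$. The quotient $G/G\red$ is a scheme of finite type
\cite[III, \S3, 5.4]{DG} with a single point, which is rational. So it is
$\Spec M$ for a finite local $k$-algebra $M$ with residue map
$\epsilon:M\to k$. Put $\mathfrak m=\Ker\epsilon$. The map $G\to\Spec M$ is
faithfully flat, and $\mathfrak m\OO_G$ is the ideal of the smooth scheme
$G\red$. Hence $e$ is the least integer with $f^{p^e}=0$ for all
$f\in\mathfrak m$.

The group $G$ acts on $M$ by algebra automorphisms, and hence on
$S=\Sym(M^*)$. View $\epsilon$ as a linear form in $S$. For every
$k$-algebra $R$ and $f\in R\otimes M$ we have
$f^{p^e}=\epsilon(f)^{p^e}\in R$. So $\epsilon^{p^e}$ is invariant.

On the other hand, $g\mapsto\epsilon(g^{-1}f)$ is the pull-back of $f\in M$
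to $G$. If $\epsilon^{p^{e-1}}$ were invariant, we would get
$f^{p^{e-1}}=0$ for all $f\in\mathfrak m$, which is false. So for
$v=\epsilon^{p^{e-n}}$, the element $v^q$ is invariant and $v^{q/p}$ is not.

Let $G$ act on
\[
B=(A\otimes S)[w]/(w^q+v^q-u)
\]
through $S$, fixing $A$ and $w$. The substitution $\theta=w+v$ identifies
$B$ with $A'\otimes S$. Taking a basis of $M^*$ as the $x_i$, we get
{\bf 1}.

The element $\theta^{q/p}=w^{q/p}+v^{q/p}$ is not invariant. Since
$B\cap Q(B^G)=B^G$, it does not lie in $Q(B^G)$. The algebraic closure of
$K$ in $Q(B)$ is $K(\theta)$, and every subextension of $K(\theta)/K$ other
than $K$ contains $\theta^{q/p}$. This proves {\bf 2}.

If $A'$ is normal, then $B^G=B\cap Q(B^G)$ is Krull. So {\bf 3} follows from
{\bf 2}, Lemma~\ref{model.thm} and Theorem~\ref{descent.thm}, {\bf 1}.
\end{proof}

\begin{lemma}\label{curve.thm}
Let $p>1$, $t\in k\setminus k^p$, $q=p^n$ with $n\geq1$, and $r=q/p$. Put
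$l=k(\theta)$ with $\theta^q=t$, and
\[
A=k[x,y]/(y^q-x-tx^{2q}).
\]
Then $A$ is smooth over $k$, and $l\otimes A$ is a polynomial ring in one
variable over $l$. The group $\Pic A$ is killed by $q$. The classes $r[P]$,
for the $k$-rational points $P$ of $\Spec A$, are pairwise distinct.
\end{lemma}

\begin{proof}
The element $s=y-\theta x^2$ satisfies $s^q=x$, so $l\otimes A=l[s]$. Thus
$A$ is smooth. As $l[s]^q\subset A$ and $\Pic l[s]=0$, the group $\Pic A$ is
killed by $q$.

The ideal of $P=(x_P,y_P)$ extends to $(s-s_P)$, where
$s_P=y_P-\theta x_P^2$. Put $\sigma=s^r$ and $\sigma_P=s_P^r$; note that
$\sigma_P$ determines $P$. Let $K=Q(A)$. If $r[P]=r[P']$, then
\[
\phi=c\,\frac{\sigma-\sigma_P}{\sigma-\sigma_{P'}}\in K
\]
for some $c\in l^\times$. As $\sigma=y^r-\theta^rx^{2r}$ lies in
$K(\theta^r)$ and $\sigma_P,\sigma_{P'}\in k(\theta^r)$, we have
$c\in l\cap K(\theta^r)=k(\theta^r)$.

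Let $D$ be the $K$-derivation of $K(\theta^r)$ with $D(\theta^r)=1$. Then
$D\sigma=-x^{2r}=-\sigma^{2q}$, and likewise $D\sigma_P=-\sigma_P^{2q}$.
From $D\phi=0$ we get
\[
\frac{Dc}{c}=\frac{\sigma^{2q}-\sigma_P^{2q}}{\sigma-\sigma_P}
-\frac{\sigma^{2q}-\sigma_{P'}^{2q}}{\sigma-\sigma_{P'}}.
\]
The left side lies in $l$. The right side is a polynomial in the
transcendental element $\sigma$, and its coefficient in degree $2q-2>0$ is
$\sigma_P-\sigma_{P'}$. Hence $P=P'$.
\end{proof}

\begin{theorem}\label{sharp.thm}
Let $k$ be imperfect, $G$ non-smooth of finite type, and $e=e(G)$.
\begin{enumerate}
\item[\bf 1] There is an integral affine $G$-scheme $X$ of finite type for
which $p^{e-1}\Ker(\Pic(G,X)\to\Pic(X))$ is not finitely generated.
\item[\bf 2] If $k$ is large, then $G$ acts on a polynomial ring $B$ in
finitely many variables over a finite extension of $k$ so that
$p^{e-1}\Cl(B^G)$ is not finitely generated.
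\end{enumerate}
\end{theorem}

\begin{proof}
By (\ref{extend.par}) we may assume that $G\red$ is a smooth subgroup. Put
$q=p^e$ and $r=p^{e-1}$. Choose $t\in k\setminus k^p$, and put $l=k(\theta)$
with $\theta^q=t$.

{\bf 1}. Apply Lemma~\ref{transfer.thm} to $A=k$ and $u=t$. We get an action
on $B=l[x_1,\ldots,x_m]$. The subring $B_0=k+I$ is a $G$-stable finitely
generated domain. Put $X=\Spec B_0$. As $B_0^\times=k^\times$, there are no
nontrivial coboundaries for $X$.

For $c\in l^\times$, the cocycle $a^*c/p_2^*c$ and its inverse lie in
$1+k[G]\otimes I$, because $G$ acts trivially on $B/I$. So this is a cocycle
for $X$. It is trivial only if $c\in l\cap B^G=k$. Thus the torsion group
$l^\times/k^\times$ embeds in $H^1\alg(G,\OO_X^\times)$. The $r$th powers
$(\theta+b)^r=\theta^r+b^r$, for $b\in k$, are pairwise distinct modulo
$k^\times$. Since $k$ is infinite, $rH^1\alg(G,\OO_X^\times)$ contains an
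infinite torsion group.

{\bf 2}. Take $A$ as in Lemma~\ref{curve.thm}. It has the rational point
$(0,0)$, so it has infinitely many. Hence $r\Pic A$ is an infinite torsion
group, and $r$ does not kill $C(Q(A))$. Apply Lemma~\ref{transfer.thm} with
$u=t$. Then $A'=l[s]$, so $B$ is a polynomial ring over $l$. By {\bf 3} of
that lemma, $r\Cl(B^G)$ is not finitely generated.
\end{proof}

In {\bf 2}, $p^{e-1}\Cl(G,\Spec B)$ is not finitely generated either, since
$\Cl(B^G)$ is a subquotient of $\Cl(G,\Spec B)$ \cite[Lemma~6.4]{Has}.
Together with Theorems~\ref{pic.thm} and~\ref{class.thm}, we obtain the
following.

\begin{corollary}
Let $G$ be of finite type. Consider these conditions.
\begin{enumerate}
\item[\bf 1] $k$ is perfect or $G$ is smooth.
\item[\bf 2] $\Ker(\Pic(G,X)\to\Pic(X))$ is finitely generated for every
reduced $G$-scheme $X$ of finite type.
\item[\bf 3] $\Cl(B^G)$ is finitely generated whenever $G$ acts on a normal
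finitely generated $k$-domain $B$ with $\Cl(B)$ finitely generated.
\end{enumerate}
Then {\bf 1} and {\bf 2} are equivalent. If $k$ is large, all three are
equivalent.
\qed
\end{corollary}

\begin{proposition}\label{dichotomy.thm}
Assume that $p>1$ and $[k:k^p]<\infty$. If condition {\bf 3} above holds for
one non-smooth group scheme of finite type, then $\Cl(Y)$ is finitely
generated in Theorem~\ref{class.thm} for every $k$-group scheme.
\end{proposition}

\begin{proof}
Suppose that some $\Cl(Y)$ is not finitely generated. Then there are
function fields $K\subset L$ with $C(K)\neq0=C(L)$. Take $K_s\subset K'$ as
in Step~4 of the proof of Theorem~\ref{descent.thm}. Steps~1 and~2 there
give $C(K_s)\neq0=C(K')$. So we may assume that $L/K$ is purely inseparable
of degree $p$.

Let $G$ be non-smooth of finite type. For large $i$, the field
$k'=k^{1/p^i}$ makes $(G_{k'})\red$ a smooth subgroup. This field is finite
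over $k$ and abstractly isomorphic to $k$. So a pair $K\subset L$ as above
exists over $k'$. Choose models $A\subset A'=A[\theta]$ of it with
$\theta^p\in A$, and apply Lemma~\ref{transfer.thm} over $k'$ with $n=1$.
Then $\Cl(B)\cong\Cl(A')$ is finitely generated and $\Cl(B^G)$ is not. So
{\bf 3} fails for $G$.
\end{proof}

Finally we consider the hypothesis that $X$ is finitely dominated. For
smooth connected groups of finite type it is not needed; see \cite{Wat} and
\cite[Proposition~4.16]{Has}. For every other group of finite type it cannot
be omitted.

\begin{proposition}
Let $G$ be of finite type over any field $k$, and either non-smooth or
disconnected. Then $G$ acts on a factorial $k$-algebra $B$ such that
$\Cl(B^G)$ is not finitely generated.
\end{proposition}

\begin{proof}
If $G$ is not smooth, apply Theorem~\ref{sharp.thm}, {\bf 2} over the
separable closure of the rational function field $k(t)$, and use
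(\ref{extend.par}).

If $G$ is disconnected, let $\Gamma\neq1$ be the group of components of
$G_{\bar k}$. Let $J$ be the augmentation ideal of $\mathbb Z\Gamma$, so that
$H^1(\Gamma,J)\cong\mathbb Z/|\Gamma|$. Let $B$ be the group algebra of
$J^{\oplus\mathbb N}$ over $\bar k$. It is a Laurent polynomial ring, hence
factorial.

A prime element of $B$ involves only finitely many copies of $J$. So it
divides no nonzero element $\gamma b-b$ with $b$ a monomial from another
copy. As $\Gamma$ acts faithfully on $J$, all inertia groups at height one
primes are trivial. Galois descent of divisors \cite[Theorem~16.1]{Fos} now
gives $\Cl(B^\Gamma)\cong H^1(\Gamma,B^\times)$. This group contains
$H^1(\Gamma,J)^{\oplus\mathbb N}$.
\end{proof}

\end{document}
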